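# A Short Proof of the Approximate Capacity of the Gaussian Interference Channel with Intermittent Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karakus, Wang and Diggavi characterized the capacity region of the two-user interference channel with intermittent feedback, to within a constant gap for the Gaussian model and exactly for the linear deterministic model. We prove both theorems by one short, self-contained argument, with smaller constants. The code has a single block. Each transmitter rounds its feedback symbol by symbol and uses the result to walk down a random tree, and one decoding rule serves all interference regimes and rate pairs. The converse works with the original channel and arrives at the same four inequalities per user that the decoder needs.

## I. Introduction

Perfect output feedback can enlarge the capacity region of the two-user Gaussian interference channel (IC) by an unbounded amount [2]. Karakus, Wang and Diggavi [1] showed that such gains persist when the feedback symbols are randomly erased, and determined the capacity region to within $3\log 3+4(p_1+p_2)$ bits, where $p_i$ is the probability that feedback link $i$ is on. The region is easy to state, but its derivation is long. The achievability proof uses block-Markov coding, vector quantization, a list-size estimate, and three decoding rules chosen according to the regime and the rates. The Gaussian converse splits the noise to build an enhanced channel, and then establishes conditional independence relations for that channel.

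Two other treatments are close to ours. The conference paper [3] settles the linear deterministic model by backward decoding. It uses the fact that both transmitters can compute the same feedback signals exactly, which fails under noise. Zaidi [4] combines Han–Kobayashi rate splitting [5] with noisy network coding [6], repeating one long message over many blocks. He outlines an inner bound for finite alphabets and applies it to deterministic channels, but treats neither the Gaussian gap nor the converse. That long messages should remove the case distinctions was anticipated in [1, Sec. VII].

In this paper we give a complete proof for both models at once. As in [1], the feedback strategy is a form of quantize-map-and-forward [7], and the private power is set near the noise level as in [8]. Our scheme differs from the earlier ones in three ways. First, it has no sub-blocks and no quantization codebook: we return to the scalar quantizer of [7]. Second, the common symbol depends on the *entire* feedback history. A wrong hypothesis that leaves the true path therefore never rejoins it, and the error analysis involves one divergence time, as for classical tree codes [9, Sec. 6.9]. Third, the decoder averages over the quantized feedback, so no lists have to be counted.

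In the converse, we attach one number to each user, which plays the role of its common rate. Three of the four resulting inequalities follow the genie arguments of [1]–[3]. For the fourth we use a copy of the interference with independent noise, a device of Telatar and Tse [10]. This replaces the channel enhancement. No coding theorem or outer bound is quoted from elsewhere.

Sections II and III give the model and the results, and Section IV explains the scheme on an example. Achievability is proved in Section V and the converse in Section VI. Section VII concludes. Three short calculations are in the Appendices.

## II. System Model

Throughout, $(i,j)$ is $(1,2)$ or $(2,1)$, logarithms are binary, and $[N]=\{1,\dots,N\}$. Transmitter $i$ (Tx$i$) has a message $W_i$ for Receiver $i$ (Rx$i$). The messages are independent, and $W_i$ is uniform over $\lfloor 2^{NR_i}\rfloor$ values. In slot $t\in[N]$,

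$$Y_{i,t}=h_{ii}X_{i,t}+V_{j,t},\qquad V_{j,t}=h_{ij}X_{j,t}+Z_{i,t}.\tag{1}$$

The feedback states $S_t=(S_{1,t},S_{2,t})$ are i.i.d. over time and independent of the messages and noises. We have $S_{i,t}\sim\mathrm{Bernoulli}(p_i)$, and the joint law of the pair is arbitrary. After slot $t$, both receivers learn $S_t$. Tx$i$ learns $S_{i,t}$, and also $Y_{i,t}$ if $S_{i,t}=1$. Since Tx$i$ knows its own input, learning $Y_{i,t}$ is equivalent to learning $V_{j,t}$.

The capacity region is the closure of the set of rate pairs for which the average error probability can be driven to zero.

### A. Linear Deterministic Model

Signals lie in $\mathbb F_2^q$, where $q=\max_{k,l}n_{kl}$, and $Z_{i,t}=0$. The matrix $h_{kl}$ shifts a vector down by $q-n_{kl}$ positions. The capacity region is denoted by $\mathcal C_{LDC}$.

### B. Gaussian Model

Signals and gains are complex, and the noises are independent $\mathcal{CN}(0,1)$. After rescaling the gains, every transmitted sequence must satisfy $\sum_t|X_{i,t}|^2\le N$. We write $\mathsf{SNR}_i=|h_{ii}|^2$, $\mathsf{INR}_i=|h_{ij}|^2$ and $x_i=1/(1+\mathsf{INR}_j)$. The capacity region is denoted by $\mathcal C_G$.

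## III. Main Results

Both results are expressed through five numbers per user.

| | Linear deterministic | Gaussian |
|---|---|---|
| $a_i$ | $(n_{ii}-n_{ji})^+$ | $\log(1+x_i\mathsf{SNR}_i)$ |
| $s_i$ | $n_{ii}$ | $\log(1+\mathsf{SNR}_i)$ |
| $\ell_i$ | $\max(a_i,n_{ij})$ | $\log(1+x_i\mathsf{SNR}_i+\mathsf{INR}_i)$ |
| $g_i$ | $\max(n_{ii},n_{ij})$ | $\log(1+\mathsf{SNR}_i+\mathsf{INR}_i)$ |
| $b_i$ | $n_{ij}$ | $\log(1+\mathsf{INR}_i)$ |

The feedback probabilities enter through

$$d_i=(1-p_j)s_i+p_j(a_i+b_j),\qquad f_i=(1-p_i)\ell_i+p_i(a_i+b_i).\tag{2}$$

Let $\bar{\mathcal C}$ be the set of $(R_1,R_2)\in\mathbb R^2$ such that, for both choices of $(i,j)$,

$$\begin{aligned}R_i&\le\min(d_i,g_i),\\ R_1+R_2&\le\min(a_i+g_j,\ f_1+f_2),\\ 2R_i+R_j&\le a_i+g_i+f_j.\end{aligned}\tag{3}$$

We write $\bar{\mathcal C}\pm\delta$ for its translate by $\pm(\delta,\delta)$.

### A. Linear Deterministic Model

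**Theorem 3.1.** $\mathcal C_{LDC}=\bar{\mathcal C}\cap\mathbb R_+^2$.

### B. Gaussian Model

**Theorem 3.2.** *With $\delta_1=2.5+2.8(p_1+p_2)$ and $\delta_2=1.5$,*

$$(\bar{\mathcal C}-\delta_1)\cap\mathbb R_+^2\ \subseteq\ \mathcal C_G\ \subseteq\ \bar{\mathcal C}+\delta_2 .$$

The inner bounds of both theorems are proved in Section V, and the outer bounds in Section VI.

**Remark 3.1.** Substituting (2) into (3) gives the regions of [1, Theorems 3.1 and 3.2]. The constants claimed there are $\delta_1<2\log3+3(p_1+p_2)$ and $\delta_2<\log3+p_1+p_2$, and ours satisfy both. Our converse in fact gives $\log(11/4)<1.5$, so Theorem 3.2 also holds with strict inequalities in (3), as in [1]. In the Gaussian bound $f_1+f_2$ as displayed in [1], $\ell_i$ is printed twice. The intended expression, used in the gap analysis there, is $\ell_i+\ell_j$.

### C. Discussion of Results

Both halves of the proof pass through the following description of the region, in which $c_i$ should be read as a common rate. For the deterministic model, this system appears as a set of decoding constraints in [3].

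**Lemma 3.1.** *A pair $(R_1,R_2)\in\mathbb R^2$ lies in $\bar{\mathcal C}$ if and only if there are $c_1,c_2\ge0$ such that, for both choices of $(i,j)$,*

$$R_i-c_i\le a_i,\qquad R_i\le d_i,\qquad R_i-c_i+c_j\le f_i,\qquad R_i+c_j\le g_i.\tag{4}$$

*Proof.* See Appendix A. ∎

## IV. Motivation of the Coding Scheme

Take the example of [1], with $n_{11}=n_{22}=4$, $n_{12}=n_{21}=2$ and $p_1=p_2=1/2$. Each user aims at 3 bits per slot, one common and two private.

Consider the hypotheses at Rx1 that have the right common message of user 1, but the wrong private message and the wrong common message of user 2. There are about $2^{3N}$ of them. Without feedback, each one matches the received signal with probability $2^{-2}$ per slot, which is too large.

Now let every common symbol of Tx1 be a random function of all its past feedback. A hypothesis then also predicts that feedback. Predicting it correctly costs two more bits in half of the slots, for an average of 3 bits per slot. After its first wrong prediction, the hypothesis reads the wrong common symbols of Tx1 for the rest of the block, and pays 4 bits per slot. Wherever that moment falls, the total is at least about $3N$ bits. In general the exponents 3 and 4 become $f_1$ and $g_1$.

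## V. Achievability Proof

In the deterministic model, "density" means probability mass function. In the Gaussian model we take densities with respect to area divided by $\pi$. Thus $\mathcal{CN}(0,v)$ has density at most $1/v$ and entropy $\log(ev)$.

### A. Input Distribution and Quantizer

Let $X_i=U_i+Q_i$, with independent common and private parts. In the deterministic model, $U_i$ is uniform on the top $n_{ji}$ coordinates and $Q_i$ on the others. In the Gaussian model, $U_i\sim\mathcal{CN}(0,1-x_i)$ and $Q_i\sim\mathcal{CN}(0,x_i)$. Put

$$\bar Z_i=h_{ij}Q_j+Z_i,\qquad\text{so that}\qquad V_j=h_{ij}U_j+\bar Z_i .$$

The effective noise $\bar Z_i$ is zero in the deterministic model and has variance in $[1,2]$ in the Gaussian model. In both models we have these bounds:

$$\begin{array}{l|ccccc}\text{variable}&h_{ii}Q_i+\bar Z_i&h_{ii}X_i+\bar Z_i&h_{ii}Q_i+V_j&Y_i&V_j\\ \hline \text{density at most}&2^{-a_i}&2^{-s_i}&2^{-\ell_i}&2^{-g_i}&2^{-b_i}\end{array}\tag{5}$$

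Indeed, a variable listed with the bound $2^{-k}$ is either uniform on the lowest $k$ coordinates or Gaussian with variance at least $2^k$.

Tx$i$ partitions the signal space into cells of measure one, and $[v]_i$ denotes the cell containing $v$. In the deterministic model the cells are points. In the Gaussian model they form a square grid of side $\sqrt\pi$.

**Lemma 5.1.** *The grid can be placed so that $H([V_j]_i\mid U_j)\le\kappa:=\log\big(e(2+\pi/6)\big)<2.78$.*

*Proof.* See Appendix B. ∎

Set $\gamma=0$ in the deterministic model and $\gamma=\log(2e)+\kappa(p_1+p_2)$ in the Gaussian model. Fix $\delta>\gamma$ and $(R_1^*,R_2^*)\in\bar{\mathcal C}$, with $c_1,c_2$ given by Lemma 3.1. We construct a reliable code with rates $R_i=(R_i^*-\delta)^+$. The power constraint is enforced in Section V-F.

### B. Codebook Generation

Give each message $w$ of user $i$ the *label* $m_i(w)=w\bmod\lceil2^{Nc_i}\rceil$. There are at most $2^{Nc_i+1}$ labels, and a message shares its label with at most $2^{N(R_i-c_i)}$ others.

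An *address* in slot $t$ is a pair $(m,k^{t-1})$, where $m$ is a label and $k^{t-1}$ is a string of $t-1$ cells or erasure marks $\star$. There are countably many addresses. For each $i$ and $t$, draw a symbol $Q_{i,t}(w)$ for every message and a symbol $U_{i,t}(m,k^{t-1})$ for every address. All symbols are independent, with the laws above.

### C. Encoding

Let $M_i=m_i(W_i)$. In slot $t$, Tx$i$ sends

$$X_{i,t}=U_{i,t}(M_i,K_i^{t-1})+Q_{i,t}(W_i).$$

It then records $K_{i,t}=[V_{j,t}]_i$ if $S_{i,t}=1$, and $K_{i,t}=\star$ otherwise. We write $U_{i,t}$ and $Q_{i,t}$ for the symbols actually used.

### D. Decoding

We describe Rx1; Rx2 is symmetric. A *hypothesis* $(w,m)$ consists of a message of user 1 and a label of user 2. Put $m_1'=m_1(w)$ and $m_2'=m$.

The receiver *replays* both encoders under the hypothesis, using the true states and new independent copies $\bar Z'_{i,t}$ of the effective noises:

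$$U'_{i,t}=U_{i,t}\big(m_i',(K_i')^{t-1}\big),\qquad K'_{i,t}=\begin{cases}[h_{ij}U'_{j,t}+\bar Z'_{i,t}]_i,&S_{i,t}=1,\\ \star,&S_{i,t}=0.\end{cases}$$

Let $\phi\le1$ be the density of $\bar Z_1$. The score of the hypothesis is

$$L(w,m)=\mathbb E'\prod_{t=1}^N\Phi_t,\qquad \Phi_t=\phi\Big(Y_{1,t}-h_{11}\big(U'_{1,t}+Q_{1,t}(w)\big)-h_{12}U'_{2,t}\Big),$$

where $\mathbb E'$ averages over the replay noises only. The score does not depend on $S_N$. Rx1 outputs the message $w$ of a hypothesis with the largest score.

### E. Error Analysis

Let $\mathcal F$ be generated by the messages, states, channel noises and the codebook symbols actually used. The addresses used in slot $t$ are determined before any symbol with time index $t$ is read. This has two consequences.

1. The tuples $(S_t,U_{1,t},U_{2,t},Q_{1,t},Q_{2,t},Z_{1,t},Z_{2,t})$ are i.i.d., with independent entries having the laws specified above.
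2. Given $\mathcal F$, the unused symbols remain independent with their original laws.

**Lemma 5.2.** *For every $\epsilon>0$, we have $L(W_1,M_2)\ge2^{-N(\gamma+\epsilon)}$ with probability tending to one.*

*Proof.* In the average defining $L(W_1,M_2)$, keep only the replays that reproduce the true $K_1^N$ and $K_2^N$. With $P_i(k\mid u)=\mathbb P([V_j]_i=k\mid U_j=u)$, this gives

$$L(W_1,M_2)\ge\prod_{t=1}^N\Big(\phi(\bar Z_{1,t})\prod_{i:\,S_{i,t}=1}P_i(K_{i,t}\mid U_{j,t})\Big).$$

The $N$ factors are i.i.d. The negative logarithm of each has mean

$$\mathbb E[-\log\phi(\bar Z_1)]+p_1H([V_2]_1\mid U_2)+p_2H([V_1]_2\mid U_1)\le\gamma .$$

The law of large numbers finishes the proof. ∎

Let $\mathcal E$ be the event that $|\sum_{t\le k}(S_{i,t}-p_i)|\le N^{2/3}$ for both $i$ and all $k\le N$. Kolmogorov's maximal inequality gives $\mathbb P(\mathcal E)\ge1-N^{-1/3}$.

The hypotheses with $w\ne W_1$ fall into four classes.

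| Label $m_1'$ | Label $m_2'$ | Number of hypotheses, at most | Exponent $\lambda$ |
|---|---|---|---|
| right | right | $2^{N(R_1-c_1)}$ | $a_1$ |
| wrong | right | $2^{NR_1}$ | $\min(d_1,g_1)$ |
| right | wrong | $2^{N(R_1-c_1+c_2)+1}$ | $\min(f_1,g_1)$ |
| wrong | wrong | $2^{N(R_1+c_2)+1}$ | $g_1$ |

**Lemma 5.3.** *On $\mathcal E$, every hypothesis with $w\ne W_1$ satisfies $\mathbb E[L(w,m)\mid\mathcal F]\le2^{-N\lambda+o(N)}$. The $o(N)$ term is deterministic and does not depend on the hypothesis.*

*Proof.* We must bound $\mathbb E[\prod_t\Phi_t\mid\mathcal F]$, an average over the unused symbols and the replay noises. Let $\mathbb E_t$ denote expectation given $\mathcal F$ and all symbols and noises read by the replay before slot $t$. If each nonnegative factor of a product is determined by the end of its slot $t$, and has $\mathbb E_t$-mean at most an $\mathcal F$-measurable number $\beta_t$, then successive conditioning bounds the mean of the product by $\prod_t\beta_t$.

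Call $U'_{i,t}$ *fresh* if its address differs from the true address of Tx$i$ in slot $t$. Whether it is fresh is known before slot $t$. Under $\mathbb E_t$, the fresh symbols, the symbol $Q_{1,t}(w)$ and the replay noises of slot $t$ are independent with their original laws. A common symbol that is not fresh is a constant.

Averaging $\Phi_t$ over independent symbols convolves $\phi$ with their laws. Hence (5) gives

$$\mathbb E_t\Phi_t\le\begin{cases}2^{-a_1}&\text{always, by averaging over }Q_{1,t}(w)\text{ alone},\\ 2^{-s_1}&\text{if }U'_{1,t}\text{ is fresh},\\ 2^{-\ell_1}&\text{if }U'_{2,t}\text{ is fresh},\\ 2^{-g_1}&\text{if both are fresh.}\end{cases}\tag{6}$$

A user with a wrong label has a fresh symbol in every slot. So (6) settles the first and last classes.

In the other two classes, let $j$ be the user with the wrong label and $i$ the user with the right one. Let $\tau$ be the first slot in which $K'_{i,t}\ne K_{i,t}$, with $\tau=N$ if there is none. An address contains the whole history, so $U'_{i,t}$ is fresh for *every* $t>\tau$. For each $k\in[N]$, using $\Phi_k\le1$, we get

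$$\mathbf 1\{\tau=k\}\prod_t\Phi_t\ \le\ \prod_{t<k}\Big(\Phi_t\mathbf 1\{K'_{i,t}=K_{i,t}\}\Big)\ \prod_{t>k}\Big(\Phi_t\mathbf 1\{U'_{i,t}\text{ fresh}\}\Big).$$

We bound the $\mathbb E_t$-mean of each factor on the right.

- If $t>k$, it is at most $2^{-g_1}$.
- If $t<k$ and $S_{i,t}=0$, it is at most $2^{-s_1}$ when $j=1$, and at most $2^{-\ell_1}$ when $j=2$.
- If $t<k$ and $S_{i,t}=1$, it is at most $2^{-a_1-b_i}$. To see this, average first over $Q_{1,t}(w)$, which does not affect the indicator. Then note that $h_{ij}U'_{j,t}+\bar Z'_{i,t}$ has the law of $V_j$, so by (5) it falls in the given cell $K_{i,t}$ with probability at most $2^{-b_i}$.

By (2), on $\mathcal E$ the exponents of the slots $t<k$ add up to $(k-1)d_1+O(N^{2/3})$ when $j=1$, and to $(k-1)f_1+O(N^{2/3})$ when $j=2$. The slots $t>k$ add $(N-k)g_1$. The total is at least $N\lambda-O(N^{2/3})$ for every $k$. Summing over the $N$ values of $k$ proves the lemma. ∎

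### F. Rate Region Evaluation

If $R_1=0$, Rx1 cannot err. Otherwise $R_1=R_1^*-\delta$. By (4) and $c_1,c_2\ge0$, each class then contains at most $2^{N(\lambda-\delta)+1}$ hypotheses. So on $\mathcal E$, the sum of all scores with $w\ne W_1$ has conditional mean at most $2^{-N\delta+o(N)}$.

Take $0<\epsilon<\delta-\gamma$. By Markov's inequality, this sum is below $2^{-N(\gamma+\epsilon)}$ with probability tending to one. By Lemma 5.2, the error probability of Rx1, averaged over codebooks, tends to zero. The same holds for Rx2.

*1) Linear deterministic model.* Fix a codebook no worse than the average. Since $\gamma=0$, letting $\delta\downarrow0$ gives every point of $\bar{\mathcal C}\cap\mathbb R_+^2$.

*2) Gaussian model.* Since $\log(2e)<2.45$, we can choose $\delta$ with $\gamma<\delta<\delta_1$. Let $(R_1,R_2)\in(\bar{\mathcal C}-\delta_1)\cap\mathbb R_+^2$. Attenuate both inputs by a factor $1-\eta$, and regard this as a change of the gains. For small $\eta>0$, continuity shows that $(R_1+\delta,R_2+\delta)$ satisfies (3) for the attenuated channel, so the construction applies to it with rates $(R_1,R_2)$.

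The transmitted symbols are now i.i.d. with variance less than one, so their energy exceeds $N$ with vanishing probability. An encoder that is about to exceed this budget stays silent from then on. This enforces the power constraint and adds $o(1)$ to the error probability. Fixing a codebook no worse than the average completes the proof. ∎

## VI. Converse Proof

Fix any code. All information quantities in this section are conditioned on $S^N$. In the Gaussian model, $H$ denotes differential entropy minus $\log(\pi e)$ per sample, so a noise sample has entropy zero in both models. All entropies below are finite, since each Gaussian sample has finite power and contains its own new noise term. Put $\Delta=0$ in the deterministic model and $\Delta=\log(11/4)$ in the Gaussian model.

Define

$$r_i=\frac1N I(W_i;Y_i^N),\qquad c_i=\frac1N H(V_i^N\mid W_j).$$

We show that $(r_1-\Delta,r_2-\Delta)$ satisfies (4) with these $c_i$, and that $c_i\ge0$. By Lemma 3.1 the pair then lies in $\bar{\mathcal C}$. Fano's inequality gives $R_i\le r_i+o(1)$ for reliable codes, and both outer bounds follow. By symmetry we treat $i=1$.

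Let $T_i=\{t:S_{i,t}=1\}$. A set in a superscript restricts a sequence to those slots. Introduce

$$D_t=h_{11}X_{1,t}+Z_{1,t},\qquad G_t=h_{21}X_{1,t}+\hat Z_t,$$

where $\hat Z^N$ is a copy of $Z_2^N$ independent of everything else. Thus $G$ imitates $V_1$, but its noise never enters a feedback link.

**Lemma 6.1.** *Let $T$ be one of $[N],T_1,T_2,T_1^c,T_2^c$, and let $n=\mathbb E|T|$. Then*

$$H(V_j^T)\le nb_i,\qquad H(D^T)\le ns_1,\qquad H(D^T\mid V_1^T)\le na_1,\qquad H(Y_1^T)\le n(g_1+\Delta),$$

$$H(Y_1^T\mid G^T)+H(G^N\mid V_1^N)\le n\ell_1+N\Delta .$$

*Proof.* See Appendix C. ∎

**Lemma 6.2.** *For $A\in\{T_1,[N]\}$ and $B\in\{T_2,[N]\}$,*

$$H(Y_1^A\mid W_1)=H(V_2^A\mid W_1)\ge0,\tag{7}$$

$$I(W_1;Y_1^A,V_1^B\mid W_2)\le H(V_1^B\mid W_2)+H(D^A\mid V_1^B).\tag{8}$$

*Proof.* By induction on $t$, the inputs $X_i^t$ are determined by $W_i$ and the samples of either $Y_i$ or $V_j$ in the slots of $T_i$ before $t$.

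For (7), expand both sides in time by the chain rule. Given $W_1$, the two pasts determine each other and also $Y_{1,t}-V_{2,t}=h_{11}X_{1,t}$. So the terms agree, and each is at least $H(Z_{1,t})=0$.

For (8), the same expansion gives $H(Y_1^A,V_1^B\mid W_1,W_2)=0$, because in each slot both inputs are known and only new noise remains. The mutual information therefore equals $H(V_1^B\mid W_2)+H(Y_1^A\mid V_1^B,W_2)$. In the last term the conditioning determines $X_2^N$. Subtract its contribution from $Y_1^A$ and drop $W_2$. ∎

### A. Bounds on $r_1+c_2$, $r_1-c_1$ and $r_1$

By (7), $c_2\ge0$ and

$$N(r_1+c_2)=H(Y_1^N)\le N(g_1+\Delta).\tag{9}$$

Since the messages are independent, $Nr_1\le I(W_1;Y_1^N,V_1^B\mid W_2)$. Apply (8) and Lemma 6.1. The choice $B=[N]$ gives $r_1\le c_1+a_1$. The choice $B=T_2$ gives

$$Nr_1\le H(V_1^{T_2})+H(D^{T_2}\mid V_1^{T_2})+H(D^{T_2^c})\le Nd_1 .$$

### B. Bound on $r_1-c_1+c_2$

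Split $Y_1^N$ into the part $Y^{\rm on}=Y_1^{T_1}$ that is fed back and the remainder $Y^{\rm off}$. The pair $(W_1,Y^{\rm on})$ determines $X_1^N$. Given this pair, $G^N$ is a known sequence plus independent noise, so

$$I(Y^{\rm off};G^N\mid Y^{\rm on})\le I(W_1;G^N\mid Y^{\rm on}).$$

Using this, (7) and Lemma 6.1,

$$\begin{aligned}H(Y_1^N)&=H(Y^{\rm on}\mid W_1)+I(W_1;Y^{\rm on})+I(Y^{\rm off};G^N\mid Y^{\rm on})+H(Y^{\rm off}\mid G^N,Y^{\rm on})\\ &\le Np_1b_1+I(W_1;Y^{\rm on},G^N)+H(Y^{\rm off}\mid G^N).\end{aligned}$$

For the same reason, $H(G^N\mid W_1,W_2,Y^{\rm on},V_1^N)=0$. Hence

$$\begin{aligned}I(W_1;Y^{\rm on},G^N)&\le I(W_1;Y^{\rm on},V_1^N,G^N\mid W_2)\\ &\le I(W_1;Y^{\rm on},V_1^N\mid W_2)+H(G^N\mid V_1^N)\\ &\le Nc_1+Np_1a_1+H(G^N\mid V_1^N),\end{aligned}$$

where the last step uses (8) with $A=T_1$ and $B=[N]$. Combine these bounds with the equality in (9) and the last inequality of Lemma 6.1 for $T=T_1^c$. The result is

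$$r_1+c_2\le c_1+p_1(a_1+b_1)+(1-p_1)\ell_1+\Delta=c_1+f_1+\Delta .$$

All four inequalities in (4) now hold for $r_1-\Delta$. This completes the proofs of Theorems 3.1 and 3.2. ∎

## VII. Discussion and Extensions

The proof gives a total gap of $4+2.8(p_1+p_2)$ bits, and we have not tried to optimize it. It also shows why the joint law of the two states is irrelevant. A hypothesis is tested against the feedback only when exactly one of its labels is right, and then only one link is involved. Likewise, each estimate in Lemma 6.1 involves at most one link.

The corollaries of [1] on generalized degrees of freedom and on feedback thresholds are algebraic consequences of the two theorems, so they follow as before. The scheme of [1] has a practical feature that ours lacks, since it decodes a stream of short messages in order. Our code serves only as an existence proof.

## References

[1] C. Karakus, I.-H. Wang and S. Diggavi, "Gaussian interference channel with intermittent feedback," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1408.4590.

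[2] C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, vol. 57, pp. 2667–2685, 2011.

[3] C. Karakus, I.-H. Wang and S. Diggavi, "Interference channel with intermittent feedback," *Proc. IEEE ISIT*, pp. 26–30, 2013; arXiv:1305.3265.

[4] A. Zaidi, "Achievable regions for interference channels with generalized and intermittent feedback," *Proc. IEEE ISIT*, pp. 1026–1030, 2014; arXiv:1409.1144.

[5] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, pp. 49–60, 1981.

[6] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, pp. 3132–3152, 2011.

[7] A. S. Avestimehr, S. Diggavi and D. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, pp. 1872–1905, 2011.

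[8] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, pp. 5534–5562, 2008.

[9] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[10] E. Telatar and D. Tse, "Bounds on the capacity region of a class of interference channels," *Proc. IEEE ISIT*, 2007.

[11] R. Zamir and M. Feder, "On universal quantization by randomized uniform/lattice quantizers," *IEEE Trans. Inf. Theory*, vol. 38, pp. 428–436, 1992.

## Appendix A. Proof of Lemma 3.1

Assume (4). Since $c_j\ge0$, we have $R_i\le\min(d_i,g_i)$. Each remaining bound in (3) is the sum of the inequalities in (4) whose right-hand sides appear in it; the $c$'s cancel.

Conversely, assume (3) and set

$$c_i=\max\{0,\ R_i-a_i,\ R_1+R_2-a_j-f_i\}.$$

The first two inequalities in (4) are immediate. For the other two, note that

$$R_i+c_j=\max\{R_i,\ R_1+R_2-a_j,\ 2R_i+R_j-a_i-f_j\}.$$

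By (3), each of the three entries is at most $g_i$. Each is also at most $f_i+c_i$. For the first, use $R_i\le a_i+c_i$ and $a_i\le f_i$. For the second, use the definition of $c_i$. The third equals $(R_i-a_i)+(R_1+R_2-f_j)\le c_i+f_i$. ∎

## Appendix B. Proof of Lemma 5.1

We use the averaging argument behind dithered quantization [11]. Let $B$ be the square of side $\sqrt\pi$ centered at zero. Let $\Theta$ be uniform on $B$ and independent of $\bar Z_i$, and let $\psi$ be the density of $\bar Z_i+\Theta$. Since $B$ is symmetric and has measure one,

$$\mathbb P(V_j\in z+B\mid U_j=u)=\psi(z-h_{ij}u).$$

For the grid with centers $\theta+\sqrt\pi\,\mathbb Z^2$, it follows that

$$H([V_j]_i\mid U_j=u)=-\sum_{z\in\theta+\sqrt\pi\mathbb Z^2}(\psi\log\psi)(z-h_{ij}u).$$

For every $u$, the average of this sum over $\theta\in B$ is $-\int\psi\log\psi$. The Gaussian law maximizes entropy for a given second moment, and $\mathbb E|\bar Z_i+\Theta|^2\le2+\pi/6$. So the integral is at most $\kappa$. Average over $u$ as well, and choose a $\theta$ no worse than the average. ∎

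## Appendix C. Proof of Lemma 6.1

Let $E,F$ be two of the signal sequences in the lemma, with $F$ possibly absent. The signals of slot $t$ are independent of $S_t$, and hence of the event $\{t\in T\}$. Apply the chain rule, and in the term for slot $t$ drop all conditioning except $F_t$ and this event. This gives

$$H(E^T\mid F^T)\le\frac nN\sum_{t=1}^N H(E_t\mid F_t),\tag{10}$$

where the entropies on the right are not conditioned on the states.

*1) Linear deterministic model.* The vectors $V_{j,t}$, $D_t$ and $Y_{1,t}$ occupy $b_i$, $s_1$ and $g_1$ coordinates. Also $G_t=V_{1,t}$, which reveals the top $n_{21}$ bits of $X_{1,t}$. Given these bits, only the lowest $a_1$ coordinates of $D_t$ and the lowest $\ell_1$ coordinates of $Y_{1,t}$ can vary. All claims follow from (10).

*2) Gaussian model.* Write $\|E\|^2=\frac1N\sum_t\mathbb E|E_t|^2$. By the maximum entropy property and Jensen's inequality, the right side of (10) is at most $n\log\|E-\beta F\|^2$ for any constant $\beta$. The bounds without conditioning follow from

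$$\|V_j\|^2\le2^{b_i},\qquad\|D\|^2\le2^{s_1},\qquad\|Y_1\|^2\le1+2\,\mathsf{SNR}_1+2\,\mathsf{INR}_1\le2^{g_1+1}.$$

For the others, put $x=x_1$ and $\beta=xh_{11}\overline{h_{21}}$. Since $x\,\mathsf{INR}_2=1-x$, we have $h_{11}-\beta h_{21}=xh_{11}$ and $|\beta|^2=x(1-x)\mathsf{SNR}_1$. The noises of a slot are independent of its inputs, so

$$\begin{aligned}\|D-\beta V_1\|^2&\le x^2\mathsf{SNR}_1+1+|\beta|^2=2^{a_1},\\ \|Y_1-\beta G\|^2&\le\big(x\sqrt{\mathsf{SNR}_1}+\sqrt{\mathsf{INR}_1}\big)^2+1+|\beta|^2\\ &=2^{\ell_1}+2x\sqrt{\mathsf{SNR}_1\mathsf{INR}_1}\ \le\ (1+\sqrt x)\,2^{\ell_1},\\ \|G-(1-x)V_1\|^2&\le x^2\mathsf{INR}_2+1+(1-x)^2=2-x .\end{aligned}$$

The first estimate gives the bound on $H(D^T\mid V_1^T)$. The other two give the last claim of the lemma, because $n\le N$ and, with $u=\sqrt x\in(0,1]$,

$$(1+u)(2-u^2)=2+u(1-u)(2+u)\le2+\tfrac34=2^{\Delta}.\qquad∎$$
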